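\documentclass[12pt]{article}
\usepackage{a4}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbf R}
\newcommand{\Sh}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
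\title{Regularity of the fusion element\\ and limits of equivariant star-products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{sloppy}

\section{Introduction}

Semisimple coadjoint orbits can be quantized explicitly by inverting the Shapovalov form \cite{AL, KMST}. Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex semisimple Lie algebra, and let $F=\mathbb C[G]$ be the algebra of regular functions on the corresponding simply connected group. When the Verma module $M(\lambda)$ is irreducible, the inverse form gives the fusion element $J(\lambda)$, and $J(\lambda)$ twists the multiplication of $F$ into an associative product $\star_\lambda$ on the zero weight space $F[0]$. Near an arbitrary weight $\lambda_0$ the fusion element has poles. They lie on the hyperplanes $\langle\lambda-\lambda_0,\gamma^\vee\rangle=0$, where $\gamma$ runs over the set of positive roots
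\[
P=P(\lambda_0)=\{\gamma\in\R_+\mid\langle\lambda_0+\rho,\gamma^\vee\rangle\in\mathbb N\},
\qquad \mathbb N=\{1,2,\dots\}.
\]

Karolinsky, Stolin and Tarasov \cite{KST} showed that at every $\lambda_0$ a product $\star_{\lambda_0}$ survives on an explicit subspace $F_{\lambda_0}\subset F[0]$. The resulting algebra is the algebra $(\End V(\lambda_0))_{\fin}$ of locally finite endomorphisms of the irreducible module $V(\lambda_0)$. Their limit theorem states that $f\star_\lambda g\to f\star_{\lambda_0}g$ as $\lambda\to\lambda_0$, provided that $\lambda_0$ has what they call the good regularity property. The same hypothesis implies that $U\g\to(\End V(\lambda_0))_{\fin}$ is onto, that is, Kostant's problem \cite{Jo} has a positive answer for $V(\lambda_0)$. They examined the weights with $|P|=1$, and some of the weights such that
\begin{equation}\label{eq-Levi}
P(\lambda_0)\ \text{is the set of positive roots of a standard Levi subalgebra.}
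\end{equation}
They asked whether \eqref{eq-Levi} always implies good regularity. The sequel \cite[Section 4]{KST2} returns to such sufficient conditions in the setting of quantum groups, under the name of $J$-regularity, and we do not claim the sufficiency of \eqref{eq-Levi} as new. To our knowledge, the weights for which the limit theorem holds have not been classified.

Our purpose is to find the exact range of this theorem. We prove that good regularity, the convergence of $f\star_\lambda g$ for all $f,g\in F_{\lambda_0}$, and condition \eqref{eq-Levi} are equivalent (Theorems \ref{thm-good} and \ref{thm-limit}). In particular, when $P$ consists of one non-simple root, the results of \cite[Subsection 4.1]{KST} hold along transversal lines, which is what is proved there, but not for the unrestricted limit.

The answer thus depends on how $\lambda$ approaches $\lambda_0$, and our main result, Theorem \ref{thm-main}, settles the question for every weight and every curve through it. Call a set $T$ of simple roots a \emph{tight cover} of $P$ if it is minimal among the sets meeting the support of every root of $P$, and the subsystem generated by $T$ has exactly $|P|$ positive roots. Given a curve $\lambda(t)$ through $\lambda_0$ which lies in no polar hyperplane, let $o_\alpha$ be the order of vanishing of $\langle\lambda(t)-\lambda_0,\alpha^\vee\rangle$ at $t=0$. We show that good regularity holds along this curve if and only if $P$ has a tight cover $T$ such that
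\[
o_\alpha\ \ge\sum_{\gamma\in P,\ \alpha\in\supp\gamma}o_\gamma
\qquad\text{for every simple root }\alpha\notin T.
\]
The same condition is equivalent to the convergence along the curve of all products $f_1\star_\lambda\dots\star_\lambda f_r$ of elements of $F_{\lambda_0}$. For a line in general position it says that the two families of weights above, and their combinations on mutually non-adjacent parts of the Dynkin diagram, are the only examples (Theorem \ref{thm-lines}).

We also obtain a converse to the link with Kostant's problem. If the arguments $f,g$ are allowed to depend on $\lambda$, then the limit theorem holds at $\lambda_0$ exactly when Kostant's problem has a positive answer for $V(\lambda_0)$ (Theorem \ref{thm-Kostant}). The idea of removing the poles of intertwining operators by moving their arguments goes back at least to Styrkas, Tarasov and Varchenko \cite{STV}.

Section \ref{sec-prelim} collects known facts and reduces regularity to a statement about the Shapovalov form. In Section \ref{sec-reg} we prove the criterion and deduce the classifications. Section \ref{sec-limit} treats limits of star-products.

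\section{Preliminaries on the fusion element}\label{sec-prelim}

\subsection{The Shapovalov form}

Let $I$ be the set of vertices of the Dynkin diagram, $\alpha_i$ the simple roots, and $X_i,Y_i$ the Chevalley generators. Supports of roots are regarded as subsets of $I$; they are connected. For $\Gamma\subset I$ let $\R_+^\Gamma$ be the set of positive roots supported in $\Gamma$. We write $w\cdot\lambda=w(\lambda+\rho)-\rho$. For $\gamma\in\R_+$ and $n\in\mathbb N$ let $H_{\gamma,n}$ be the hyperplane $\langle\lambda+\rho,\gamma^\vee\rangle=n$. A weight $\lambda$ is \emph{generic} if $P(\lambda)$ is empty.

Put $N=U\n_-$ and identify $M(\lambda)$ with $N$ by $y\mapsto y\one_\lambda$. Let $\omega$ be the anti-involution of $U\g$ which fixes $\h$ and exchanges $X_i$ with $Y_i$. Let $x\mapsto\overline x$ be the antipode, $\varepsilon$ the counit, and $x\mapsto(x)_0$ the projection onto $U\h$ with kernel $\n_-U\g+U\g\,\n_+$. The Shapovalov form on $N$ is the symmetric form $\Sh_\lambda(x,y)=(\omega(x)y)_0(\lambda)$. We also view it as a map from $N$ to its graded dual $N^*$. Its kernel $K_\lambda$ is a left ideal, $V(\lambda)=N/K_\lambda$, and its image is $K_\lambda^\perp$. Let $\Sh_\lambda^\beta$ be its restriction to $N[-\beta]$, and let $\chi:N\to\mathbb C$ be the algebra homomorphism with $\chi(Y_i)=1$ for all $i$.

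We use the following classical results of Verma and Shapovalov; see \cite{Sh} and \cite[Chapters 4 and 5]{Hu}. Up to a non-zero constant,
\begin{equation}\label{eq-det}
\det\Sh_\lambda^\beta=\prod_{\gamma\in\R_+}\prod_{n\in\mathbb N}
\bigl(\langle\lambda+\rho,\gamma^\vee\rangle-n\bigr)^{\dim N[-\beta+n\gamma]}.
\end{equation}
Singular vectors of the same weight in a Verma module are proportional. For $\lambda\in H_{\gamma,n}$ there is a unique $\theta_{\gamma,n}(\lambda)\in N[-n\gamma]$ such that $\theta_{\gamma,n}(\lambda)\one_\lambda$ is singular and $\chi(\theta_{\gamma,n}(\lambda))=1$. This \emph{Shapovalov element} is a polynomial function of $\lambda\in H_{\gamma,n}$. By uniqueness, it depends only on the numbers $\langle\lambda,\alpha_i^\vee\rangle$ with $i\in\supp\gamma$.

The next lemma is also known (see \cite{ES, STV}).

\begin{lemma}\label{lem-poles}
The only singularities of $(\Sh_\lambda^\beta)^{-1}$ are simple poles on the hyperplanes occurring in \eqref{eq-det}. If $\lambda\in H_{\gamma,n}$ and $P(\lambda)=\{\gamma\}$, then $K_\lambda=N\theta_{\gamma,n}(\lambda)$.
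\end{lemma}

\begin{proof}
For such $\lambda$, the kernel of $\Sh_\lambda^\beta$ contains $N[-\beta+n\gamma]\theta_{\gamma,n}(\lambda)$. The dimension of this subspace equals the order of vanishing of \eqref{eq-det} on a transversal line through $\lambda$. The Smith normal form on the line shows that this subspace is the whole kernel, and that the inverse has at most a simple pole. These weights $\lambda$ are Zariski dense in $H_{\gamma,n}$.
\end{proof}

\subsection{Intertwining operators and star-products}

Regard $F$ as a space of functionals on $U\g$, with the action $(\overrightarrow af)(x)=f(xa)$ and the multiplication $\mu$. Set $\widetilde K_\lambda=\omega(\overline{K_\lambda})$. Let $F[0]^{\widetilde K_\lambda}$ be the subspace of $F[0]$ killed by $\widetilde K_\lambda$, and $F_\lambda=F[0]^{K_\lambda+\widetilde K_\lambda}$ the subspace killed by both $K_\lambda$ and $\widetilde K_\lambda$.

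We need the following from \cite[Sections 2 and 3]{KST}. For $M=M(\lambda)$ or $V(\lambda)$, the space $\Hom_\g(M,M\otimes F)$ with the product $\varphi*\psi=(\id\otimes\mu)(\varphi\otimes\id)\psi$ is an algebra isomorphic to $(\End M)_{\fin}$. The action map of $U\g$ becomes the homomorphism $u\mapsto\varphi_u$, where
\[
\varphi_u(m)=\sum_iu_im\otimes f_i\quad\text{if}\quad
\sum_{(x)}\overline{x_{(1)}}\,u\,x_{(2)}=\sum_if_i(x)u_i\ \text{ for all }x\in U\g.
\]
For $M=M(\lambda)$ this homomorphism is onto \cite{Jo}. For $M=V(\lambda)$, taking the coefficient of the highest weight vector $v$ in $\varphi(v)$ gives a linear isomorphism of $\Hom_\g(M,M\otimes F)$ onto $F_\lambda$. The product $\star_\lambda$ on $F_\lambda$ is transported by this isomorphism. So we have a homomorphism
\[
\sigma_\lambda:U\g\to(F_\lambda,\star_\lambda),\qquad
\sigma_\lambda(u)(x)=\sum_{(x)}\bigl(\overline{x_{(1)}}\,u\,x_{(2)}\bigr)_0(\lambda),
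\]
and Kostant's problem for $V(\lambda)$ asks whether $\sigma_\lambda$ is onto. Note that $\sigma_\lambda(u)$ is polynomial in $\lambda$.

For generic $\lambda$ we have $F_\lambda=F[0]$ and $f\star_\lambda g=\mu\bigl(\overrightarrow{J(\lambda)}(f\otimes g)\bigr)$, where
\[
J(\lambda)=\sum_\beta\sum_{i,j}(\Sh_\lambda^\beta)^{-1}_{ij}\,
x_\beta^i\otimes\omega\bigl(\overline{x_\beta^j}\bigr)
\]
and the $x_\beta^i$ form a basis of $N[-\beta]$. For $f\in F[0]$ define $\widehat f\in N^*\otimes F$ by $\widehat f(x)=\overrightarrow{\omega(\overline x)}f$, and put
\[
Z_f(\lambda)=J(\lambda)(1\otimes f)=(\Sh_\lambda^{-1}\otimes\id)\widehat f\in N\otimes F.
\]
This rational function of $\lambda$ is the image of $\one_\lambda$ under the intertwining operator corresponding to $f$. In particular $(\varepsilon\otimes\id)Z_f=f$. In terms of the images of $\one_\lambda$, the product of intertwining operators of $M(\lambda)$ is given by
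\[
(y\otimes f)*(y'\otimes g)=\sum_{(y')}y'_{(1)}y\otimes\bigl(\overrightarrow{y'_{(2)}}f\bigr)g,
\]
a formula which does not involve $\lambda$. Thus
\begin{equation}\label{eq-mult}
Z_{f\star_\lambda g}(\lambda)=Z_f(\lambda)*Z_g(\lambda).
\end{equation}

\begin{lemma}\label{lem-domain}
The product $*$ on $N\otimes F$ has no zero divisors.
\end{lemma}

\begin{proof}
For the Poincar\'e--Birkhoff--Witt filtration of $N$, the associated graded product is that of the commutative domain $S(\n_-)\otimes F$.
\end{proof}

From now on fix $\lambda_0\in\h^*$. Put $P=P(\lambda_0)$, $P^\Gamma=P\cap\R_+^\Gamma$, and $n_\gamma=\langle\lambda_0+\rho,\gamma^\vee\rangle$ for $\gamma\in P$. We use the notation
\[
\xi=\lambda-\lambda_0,\qquad\xi_\alpha=\langle\xi,\alpha^\vee\rangle,\qquad\xi_i=\xi_{\alpha_i}.
\]
Let $\OO=\mathbb C[[t]]$. A \emph{curve} is an element $\lambda(t)\in\h^*\otimes\OO$ with $\lambda(0)=\lambda_0$. For a given curve set
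\[
o_\alpha=\ord_t\xi_\alpha(t)\in\mathbb N\cup\{\infty\},\qquad o_i=o_{\alpha_i},\qquad
o(B)=\sum_{\alpha\in B}o_\alpha\quad(B\subset\R_+).
\]
The curve is \emph{admissible} if $o(P)<\infty$. In this case $\Sh_\lambda^{-1}$, $Z_f(\lambda)$ and $\star_\lambda$ can be restricted to the curve, with coefficients in $\mathbb C((t))$.

The weight $\lambda_0$ has the \emph{good regularity property} \cite{KST} if, for every $\n_-$-module $M$, the operator $J(\lambda):M\otimes F[0]^{\widetilde K_{\lambda_0}}\to M\otimes F$ is regular at $\lambda_0$. Equivalently, $Z_f$ is regular at $\lambda_0$ for all $f\in F[0]^{\widetilde K_{\lambda_0}}$. We say that \emph{$J$ is regular along} an admissible curve if, for the same $f$, the series $Z_f(\lambda(t))$ has no pole at $t=0$.

Put $E=\Image\Sh_{\lambda_0}=K_{\lambda_0}^\perp\subset N^*$.

\begin{lemma}\label{lem-reduction}
The following are equivalent, whether regularity is understood at the point $\lambda_0$ or along a fixed admissible curve:
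\begin{enumerate}
\item[(i)] $Z_f$ is regular for all $f\in F[0]^{\widetilde K_{\lambda_0}}$;
\item[(ii)] $Z_f$ is regular for all $f\in F_{\lambda_0}$;
\item[(iii)] $\Sh_\lambda^{-1}p$ is regular for all $p\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f\in F[0]^{\widetilde K_{\lambda_0}}$, then $\widehat f\in E\otimes F$. So (iii) implies (i), which implies (ii). Now let $u\in N$ and $f=\sigma_{\lambda_0}(u)\in F_{\lambda_0}$. For $a\in U\n_+$ we have $f(a)=(\overline au)_0(\lambda_0)$, hence $\widehat f(x)(1)=\Sh_{\lambda_0}(x,u)$. Evaluating the second factor of $Z_f(\lambda)$ at $1$ therefore gives $\Sh_\lambda^{-1}\Sh_{\lambda_0}u$. So (ii) implies (iii).
\end{proof}

\section{Regularity of the fusion element at a non-generic weight}\label{sec-reg}

\subsection{General criterion}

A subset $T\subset I$ \emph{covers} a set of roots if it meets the support of each of them. A cover $T$ of $P$ is \emph{tight} if it is minimal under inclusion and $|\R_+^T|=|P|$.

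\begin{theorem}\label{thm-main}
Let $\lambda_0\in\h^*$ be arbitrary. Then $J$ is regular along an admissible curve through $\lambda_0$ if and only if $P$ has a tight cover $T$ such that
\begin{equation}\label{eq-crit}
o_k\ \ge\sum_{\gamma\in P,\ k\in\supp\gamma}o_\gamma\qquad\text{for all }k\in I\setminus T.
\end{equation}
\end{theorem}

The proof occupies the next two subsections. Both halves rely on the structure of minimal covers, which we describe first.

Let $T$ be a minimal cover of $P$. For every $j\in T$ we can choose $\beta_j\in P$ whose support $\Sigma_j$ meets $T$ only in $j$. Let $m_j$ be the coefficient of $\alpha_j$ in $\beta_j$, and $m_j^\vee$ the coefficient of $\alpha_j^\vee$ in $\beta_j^\vee$. We shall often use that a root belongs to $P$ if its coroot is a sum of coroots of elements of $P$.

\begin{lemma}\label{lem-cover}
\textup{(a)} If $C\subset T$ is connected, then the sets $\Sigma_j$, $j\in C$, are disjoint, and the only edges joining two of them are the edges of $C$. Consequently
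\begin{equation}\label{eq-Cartan}
\langle\beta_i,\beta_j^\vee\rangle=m_im_j^\vee\langle\alpha_i,\alpha_j^\vee\rangle
\qquad(i,j\in C,\ i\ne j).
\end{equation}

\textup{(b)} There is an injection $\iota:\R_+^T\to P$ such that $(\iota\alpha)^\vee=\sum_jc_j\beta_j^\vee$ if $\alpha^\vee=\sum_jc_j\alpha_j^\vee$. The support of $\iota\alpha$ is $\bigcup_{j\in\supp\alpha}\Sigma_j$, and it meets $T$ in $\supp\alpha$.

\textup{(c)} Suppose that $T$ is tight. Then $\iota$ is bijective, $\beta_j$ is the only root of $P$ whose support meets $T$ exactly in $j$, and $m_j=m_j^\vee=1$ whenever $j$ has a neighbour in $T$.
\end{lemma}

\begin{proof}
(a) The Dynkin diagram is a forest. After the edges of $C$ are removed, the vertices of $C$ lie in different components, and $\Sigma_j$ lies in the component of $j$.

(b) We show by induction on the height of $\alpha$ that $\sum c_j\beta_j^\vee$ is a coroot. If $\alpha$ is not simple, choose $j\in\supp\alpha$ with $r=\langle\alpha_j,\alpha^\vee\rangle>0$, and put $\alpha'=s_j\alpha$. By \eqref{eq-Cartan},
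\[
\langle\beta_j,(\iota\alpha')^\vee\rangle\le\langle\alpha_j,\alpha'^\vee\rangle=-r.
\]
Root strings are unbroken, so $(\iota\alpha')^\vee+r\beta_j^\vee$ is a coroot, as required. For $j\in T$ the coefficient of $\alpha_j^\vee$ in $(\iota\alpha)^\vee$ is $c_jm_j^\vee$, so $\iota$ is injective.

(c) The first two assertions follow from (b). Let $i,j\in T$ be adjacent. If $m_im_i^\vee m_jm_j^\vee>1$, then by \eqref{eq-Cartan} the rank two system with base $\beta_i,\beta_j$ has more positive roots than $\R_+^{\{i,j\}}$. All of them lie in $P$, and their supports meet $T$ inside $\{i,j\}$. So they lie in $\iota\R_+^{\{i,j\}}$, which is impossible.
\end{proof}

\subsection{Necessity}

The representation theory enters through one family of inequalities. We obtain them by estimating in two ways the order of the pole of the Whittaker vector $\Sh_\lambda^{-1}\chi$.

\begin{proposition}\label{prop-ineq}
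Suppose that $J$ is regular along an admissible curve. If $T\subset\Gamma\subset I$ and $T$ covers $P^\Gamma$, then $o(\R_+^T)\ge o(P^\Gamma)$.
\end{proposition}

\begin{proof}
On the weight spaces supported in $\Gamma$, the form $\Sh_\lambda$ is the Shapovalov form of the semisimple subalgebra with diagram $\Gamma$. By Lemma \ref{lem-reduction}(iii) we may therefore assume that $\Gamma=I$. Put $d=o(P)$ and $e=o(\R_+^T)$. We may also assume that $d\ge1$ and $e<\infty$. Let $\chi_\beta\in N^*$ be the restriction of $\chi$ to $N[-\beta]$, extended by zero to the other weight spaces.

\emph{Upper bound.} For $\eta\in\h^*\otimes\OO$, the space $N\otimes\OO$ is the Verma module of highest weight $\eta$ over $\OO$. Its contragredient dual $M(\eta)^\vee$ is $N^*\otimes\OO$, with the action $(aq)(m)=q(\omega(a)m)$. The image $\II(\eta)$ of $\Sh_\eta$ is the $U\g\otimes\OO$-submodule of $M(\eta)^\vee$ generated by $\varepsilon$.

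The comultiplication of $N$ makes $N^*$ a commutative algebra with unit $\varepsilon$. It is also a $\g$-homomorphism $M(\eta+\eta')\to M(\eta)\otimes_\OO M(\eta')$. Hence the multiplication $M(\eta)^\vee\otimes_\OO M(\eta')^\vee\to M(\eta+\eta')^\vee$ is a $\g$-homomorphism. Take $\eta=\lambda_0$ and $\eta'=\xi(t)$. For $a\in\g$ we get
\[
p\cdot(aq)=a(p\cdot q)-(ap)\cdot q.
\]
Since $E$ and $\II(\lambda(t))$ are $\g$-stable, the elements $q\in M(\xi(t))^\vee$ with $E\cdot q\subset\II(\lambda(t))$ form a submodule. By Lemma \ref{lem-reduction}(iii) it contains $\varepsilon$. Thus
\begin{equation}\label{eq-product}
E\cdot\II(\xi(t))\subset\II(\lambda(t)).
\end{equation}

Write $\beta=\beta'+\beta''$, with $\beta'$ supported in $I\setminus T$ and $\beta''$ in $T$. The character $\chi$ is the product of the two characters of $N$ which take the value $1$ on the $Y_i$ with $i\notin T$, respectively $i\in T$, and vanish on the other generators. Hence $\chi_\beta=\chi_{\beta'}\cdot\chi_{\beta''}$. As $T$ covers $P$, the form $\Sh_{\lambda_0}^{\beta'}$ is non-degenerate by \eqref{eq-det}, so $\chi_{\beta'}\in E$. Near the weight $\eta=0$, the matrix $(\Sh_\eta^{\beta''})^{-1}$ has at most simple poles on the hyperplanes $\langle\eta,\alpha^\vee\rangle=0$, $\alpha\in\R_+^T$, and no other singularities. So $t^e\chi_{\beta''}\in\II(\xi(t))$. By \eqref{eq-product},
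\begin{equation}\label{eq-Whit}
t^e\chi_\beta\in\II(\lambda(t))\quad\text{for all }\beta.
\end{equation}

\emph{Lower bound.} Consider the Jantzen filtration \cite{Ja} of $M(\lambda_0)$ defined by the curve. Its term $M^i$ is the submodule formed by the values $y(0)$ of those $y(t)\in N\otimes\OO$ for which $\Sh_{\lambda(t)}y(t)$ is divisible by $t^i$. The Smith normal form and \eqref{eq-det} give the sum formula
\[
\sum_{i\ge1}\dim M^i[\lambda_0-\beta]=\sum_{\gamma\in P}o_\gamma\dim N[-\beta+n_\gamma\gamma].
\]
If $M^d=0$, the left side is at most $(d-1)\dim N[-\beta]$. Multiply by $z^{\hgt\beta}$, where $0<z<1$, sum over $\beta$, and cancel the convergent series $\sum_\beta z^{\hgt\beta}\dim N[-\beta]$. This gives $\sum_{\gamma\in P}o_\gamma z^{n_\gamma\hgt\gamma}\le d-1$, which is false for $z$ close to $1$. So $M^d\ne0$.

Starting from $M(\lambda_0)$, pass repeatedly to a Verma submodule generated by a Shapovalov element. The highest weights decrease within a finite orbit of the Weyl group, so we arrive at an irreducible Verma submodule $Ny$. Here $y\in N[-\beta]$, for some $\beta$, is a product of Shapovalov elements, and $\chi(y)=1$. Two non-zero left ideals of the Noetherian domain $N$ have non-zero intersection. Hence $y\in M^d$.

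Choose $y(t)\in N[-\beta]\otimes\OO$ with $y(0)=y$ and $\Sh_{\lambda(t)}y(t)$ divisible by $t^d$. By \eqref{eq-Whit}, $t^e\chi_\beta=\Sh_{\lambda(t)}u(t)$ for some $u(t)\in N\otimes\OO$. Then
\[
t^e\chi(y(t))=\Sh_{\lambda(t)}(u(t),y(t))\in t^d\OO.
\]
Since $\chi(y(0))=1$, we obtain $e\ge d$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm-main}]
Suppose that $J$ is regular along the curve.

\emph{Step 1: the choice of $T$.} Start with the cover $I$ and examine the vertices $k$ in non-increasing order of $o_k$. Delete a vertex whenever the remaining set still covers $P$. The result is a minimal cover $T$.

Let $j\in T$. At the moment when $j$ was examined, the support of some root of $P$ met the current cover only in $j$. Among such roots choose $\beta_j$ with minimal support $\Sigma_j$. The other vertices $k$ of $\Sigma_j$ had been deleted earlier, so $o_k\ge o_j$. Moreover, any root of $P$ supported in $\Sigma_j$ also met the current cover exactly in $j$. Therefore
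\begin{equation}\label{eq-greedy}
o_j\le o_{\beta_j},\qquad\text{and every root of }P^{\Sigma_j}\text{ has support }\Sigma_j.
\end{equation}
We apply Lemma \ref{lem-cover} with these $\beta_j$.

\emph{Step 2: comparison of orders.} We claim that for every connected $C\subset T$,
\begin{equation}\label{eq-compare}
o_\alpha\le o_{\iota\alpha}\quad(\alpha\in\R_+^C),\qquad
\text{and }\ m_j^\vee=1\quad(j\in C)\ \text{ if }|C|\ge2.
\end{equation}
We use induction on $|C|$, the case $|C|=1$ being \eqref{eq-greedy}. Let $|C|\ge2$ and $\Gamma=\bigcup_{j\in C}\Sigma_j$. Since $T\cap\Gamma=C$, the set $C$ covers $P^\Gamma$.

Take $j\in C$ and $k\in\Sigma_j\setminus\{j\}$. A root of $P^\Gamma$ whose support misses $C\setminus\{j\}$ is supported in $\Sigma_j$ by Lemma \ref{lem-cover}(a). Its support then contains $k$ by \eqref{eq-greedy}. So $(C\setminus\{j\})\cup\{k\}$ covers $P^\Gamma$, and $k$ is an isolated vertex of this set. Proposition \ref{prop-ineq} and the induction hypothesis for the components of $C\setminus\{j\}$ give
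\[
o(P^\Gamma)\le o_k+o\bigl(\R_+^{C\setminus\{j\}}\bigr)\le o_k+o\bigl(\iota\R_+^{C\setminus\{j\}}\bigr).
\]
The roots in $\iota\R_+^{C\setminus\{j\}}$ belong to $P^\Gamma$, and their supports avoid $j$. Hence $o_k\ge o_{\beta_j}+o_\gamma>o_\gamma$ for every $\gamma\in P^\Gamma$ with $C\subset\supp\gamma$. This holds for all $k\in\Gamma\setminus C$. So, for such $\gamma$,
\begin{equation}\label{eq-truncate}
o_\gamma=\ord_t\sum_{i\in C}b_i\xi_i(t),\qquad\text{where }\gamma^\vee=\sum_{i\in\Gamma}b_i\alpha_i^\vee.
\end{equation}

Suppose that $C=\{i,j\}$ and $m_j^\vee>1$. Then $\Gamma$ is connected with at least three vertices, so $\langle\beta_i,\beta_j^\vee\rangle\langle\beta_j,\beta_i^\vee\rangle\le2$. By \eqref{eq-Cartan}, $C$ is of type $A_2$, $m_j^\vee=2$, $m_i=m_i^\vee=m_j=1$, and $\langle\beta_i,\beta_j^\vee\rangle=-2$. Thus $P^\Gamma$ contains the four roots with coroots $\beta_i^\vee$, $\beta_j^\vee$, $\beta_j^\vee+\beta_i^\vee$ and $\beta_j^\vee+2\beta_i^\vee$. By \eqref{eq-truncate}, the last of them has order $\ord_t(2\xi_i+2\xi_j)=o_{\alpha_i+\alpha_j}$. Together with \eqref{eq-greedy} this gives $o(\R_+^C)<o(P^\Gamma)$, contradicting Proposition \ref{prop-ineq}.

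So $m_j^\vee=1$ for all $j\in C$ when $|C|=2$. When $|C|>2$ the same follows from the induction hypothesis for the edges of $C$. Now \eqref{eq-truncate} gives $o_{\iota\alpha}=o_\alpha$ for every $\alpha$ with support $C$. Roots with smaller support are covered by the induction hypothesis. This proves \eqref{eq-compare}.

\emph{Step 3: tightness.} By Proposition \ref{prop-ineq} and \eqref{eq-compare},
\[
o(P)\le o(\R_+^T)\le o(\iota\R_+^T)\le o(P).
\]
All orders are positive and $o(P)$ is finite. So $\iota$ is onto, $T$ is tight, and $o_\alpha=o_{\iota\alpha}$ for all $\alpha\in\R_+^T$.

\emph{Step 4: the inequalities.} Let $k\notin T$ and $T_k=\{j\in T\mid k\in\Sigma_j\}$. The roots of $P$ whose supports avoid $k$ are exactly those of $\iota\R_+^{T\setminus T_k}$. If $T_k$ is empty, the sum in \eqref{eq-crit} is empty. Otherwise fix $j\in T_k$ and consider the cover $(T\setminus T_k)\cup\{k\}$ of $P$.

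We check that $k$ is isolated in this cover. Suppose that $k$ is adjacent to $i\in T\setminus T_k$. The connected set $\Sigma_j$ contains $k$ but not $i$, while $\Sigma_i$ contains $i$ but not $k$. So they lie on opposite sides of the edge joining $k$ and $i$. They are disjoint, and this is the only edge between them. Hence $\beta_i^\vee+\beta_j^\vee$ is the coroot of an element of $P$ whose support meets $T$ in $\{i,j\}$. Since $\iota$ is onto, $i$ and $j$ are adjacent. This is a second edge between $\Sigma_i$ and $\Sigma_j$, a contradiction.

Proposition \ref{prop-ineq} now gives $o(P)\le o_k+o\bigl(\iota\R_+^{T\setminus T_k}\bigr)$, which is \eqref{eq-crit}.
\end{proof}

\subsection{Sufficiency}

We shall show that the residues of $\Sh_\lambda^{-1}p$, $p\in E$, vanish on certain affine subspaces. The first lemma uses complex powers of a generator, as in \cite{MFF}, in the form of Mathieu's twisted localization \cite{Ma}.

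\begin{lemma}\label{lem-twist}
Let $\lambda\in H_{\gamma,n}$ and $k\in I$, and suppose that
$\langle\lambda+\rho,\alpha_k^\vee\rangle=\langle\lambda_0+\rho,\alpha_k^\vee\rangle\notin\mathbb Z$.
If $\theta_{s_k\gamma,n}(s_k\cdot\lambda)\in K_{s_k\cdot\lambda_0}$, then $\theta_{\gamma,n}(\lambda)\in K_{\lambda_0}$.
\end{lemma}

\begin{proof}
The hypothesis implies $\gamma\ne\alpha_k$. Put $Y=Y_k$, $l=\langle\lambda+\rho,\alpha_k^\vee\rangle$ and $c=n\langle\gamma,\alpha_k^\vee\rangle$. Let $U_Y$ be the Ore localization of $U\g$ at the powers of $Y$. The finite sums
\[
\tau_z(u)=\sum_{r\ge0}\binom zr(\ad Y)^r(u)\,Y^{-r}\qquad(z\in\mathbb C)
\]
define automorphisms of $U_Y$ which fix $Y$, and $\tau_z(u)=Y^zuY^{-z}$ for $z\in\mathbb Z$ \cite[Section 4]{Ma}. On the whole hyperplane $H_{\gamma,n}$, with $l$ regarded as a function of $\lambda$, we have
\begin{equation}\label{eq-recursion}
\tau_{-l}\bigl(\theta_{s_k\gamma,n}(s_k\cdot\lambda)\bigr)=Y^{-c}\,\theta_{\gamma,n}(\lambda).
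\end{equation}
Indeed, if $l$ is a large positive integer, then $\theta_{s_k\gamma,n}(s_k\cdot\lambda)Y^l$ and $Y^{l-c}\theta_{\gamma,n}(\lambda)$ are singular vectors of the same weight in $M(\lambda)$. On both of them $\chi$ equals $1$, so they coincide. Such $\lambda$ are Zariski dense in $H_{\gamma,n}$, and both sides of \eqref{eq-recursion} are polynomial.

Return to the given $\lambda$, and let $v$ be the highest weight vector of $V=V(\lambda_0)$. The vectors of $V$ killed by a power of $Y$ form a submodule, which does not contain $v$ because $l\notin\mathbb Z$. So $V$ embeds in its localization $V_Y$. Every non-zero $U_Y$-submodule of $V_Y$ meets $V$, hence $V_Y$ is irreducible over $U_Y$.

Now let $u\in U_Y$ act on $V_Y$ as $\tau_{-l}(u)$. We have $\tau_z(h)=h+z\alpha_k(h)$ for $h\in\h$, $\tau_z(X_i)=X_i$ for $i\ne k$, and $\tau_z(X_k)v=-z(z+l)Y^{-1}v$. So for the new action $v$ is a highest weight vector of weight $s_k\cdot\lambda_0$. Let $V'$ be the $\g$-module it generates. A non-zero $\g$-submodule of $V'$ generates $V_Y$ over $U_Y$, so it contains $Y^rv$ for some $r\ge0$. As $\langle s_k\cdot\lambda_0,\alpha_k^\vee\rangle\notin\mathbb Z$, it contains $v$. Thus $V'\simeq V(s_k\cdot\lambda_0)$.

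By hypothesis the left side of \eqref{eq-recursion} therefore kills $v$ in the original action. Hence $\theta_{\gamma,n}(\lambda)v=0$.
\end{proof}

\begin{proposition}\label{prop-vanish}
Let $T$ be a tight cover of $P$, and let $\gamma\in P$. If $\lambda\in\h^*$ satisfies $\xi_\gamma=0$ and $\xi_k=0$ for all $k\in\supp\gamma\setminus T$, then $\theta_{\gamma,n_\gamma}(\lambda)\in K_{\lambda_0}$.
\end{proposition}

\begin{proof}
We use induction on the height of $\gamma$, for all $\lambda_0$ at once. Write $\gamma=\iota\alpha$.

If $\alpha$ is simple, the hypotheses force $\xi_i=0$ for all $i\in\supp\gamma$. Then $\theta_{\gamma,n_\gamma}(\lambda)=\theta_{\gamma,n_\gamma}(\lambda_0)\in K_{\lambda_0}$.

If $\supp\gamma\subset T$, then $\alpha_j=\beta_j\in P$ for all $j\in\supp\gamma$. So the highest weight vector of $V(\lambda_0)$ generates a finite-dimensional module over the Levi subalgebra with diagram $\supp\gamma$. The weight $\lambda_0-n_\gamma\gamma$ does not occur in this module, because its image under $s_\gamma$ is $\lambda_0+\langle\rho,\gamma^\vee\rangle\gamma$. Hence all of $N[-n_\gamma\gamma]$ lies in $K_{\lambda_0}$.

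In the remaining case there is $j\in\supp\alpha$ with $\beta_j\ne\alpha_j$, and $j$ has a neighbour in $T$. By Lemma \ref{lem-cover}(c), $m_j=m_j^\vee=1$. From $m_j=1$ and the connectedness of $\Sigma_j$ we get $\langle\beta_j,\alpha_j^\vee\rangle<2$. Since $m_j^\vee=1$ and $\langle\beta_j,\beta_j^\vee\rangle=2$, there is $k\in\Sigma_j\setminus\{j\}$ with $\langle\beta_j,\alpha_k^\vee\rangle>0$.

Put $l=\langle\lambda_0+\rho,\alpha_k^\vee\rangle$. As $k\notin T$, we have $l\notin\mathbb N$. If $l$ were a non-positive integer, then
\[
\langle\lambda_0+\rho,(s_k\beta_j)^\vee\rangle=n_{\beta_j}-l\langle\alpha_k,\beta_j^\vee\rangle\in\mathbb N,
\]
and the root $s_k\beta_j\in P$ would contradict the uniqueness of $\beta_j$. So $l\notin\mathbb Z$, and $P(s_k\cdot\lambda_0)=s_kP$. The reflection $s_k$ does not change the coefficients of a root at the vertices of $T$. Hence $T$ is a tight cover of $s_kP$.

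By Lemma \ref{lem-cover}(a), $\alpha_k$ is orthogonal to $\beta_i$ for $i\in\supp\alpha\setminus\{j\}$. Thus $\langle\alpha_k,\gamma^\vee\rangle>0$, so $s_k\gamma$ has smaller height than $\gamma$ and is supported in $\supp\gamma$. Finally, $\xi_k=0$ gives $s_k\cdot\lambda-s_k\cdot\lambda_0=\xi$ and $\xi_{s_k\gamma}=0$. The induction hypothesis yields $\theta_{s_k\gamma,n_\gamma}(s_k\cdot\lambda)\in K_{s_k\cdot\lambda_0}$, and Lemma \ref{lem-twist} applies.
\end{proof}

To turn this into an estimate along a curve we need the equations of a union of subspaces.

\begin{lemma}\label{lem-ideal}
Let $T\subset I$ and let $B$ be a finite set. For $\gamma\in B$ let $A_\gamma\subset I\setminus T$, and let $\ell_\gamma$ be a linear form in the variables $\xi_i$, $i\in I$. Assume that the forms $\ell_\gamma$ are non-zero and pairwise non-proportional after all $\xi_k$, $k\notin T$, are set to zero. Let $\mathfrak p_\gamma\subset\mathbb C[\xi_i\mid i\in I]$ be the ideal generated by $\ell_\gamma$ and the $\xi_k$, $k\in A_\gamma$. Then $\bigcap_{\gamma\in B}\mathfrak p_\gamma$ is generated by the polynomials
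\[
q_A=\prod_{k\in A}\xi_k\prod_{\gamma\in B,\ A_\gamma\cap A=\varnothing}\ell_\gamma,
\qquad A\subset I\setminus T.
\]
\end{lemma}

\begin{proof}
Each $q_A$ lies in every $\mathfrak p_\gamma$. For the converse we use induction on $|B|+|I\setminus T|$. If all $A_\gamma$ are empty, the intersection is generated by $q_\varnothing$.

Otherwise choose $k$ in some $A_\gamma$, and let $q$ lie in the intersection. Setting $\xi_k=0$ and applying the induction hypothesis, we can write
\[
q=\sum_{A\not\ni k}c_Aq_A+\xi_kq'
\]
with polynomials $c_A$ and $q'$. Let $B'=\{\gamma\in B\mid k\notin A_\gamma\}$, a proper subset of $B$. For $\gamma\in B'$ the prime ideal $\mathfrak p_\gamma$ contains $\xi_kq'$ but not $\xi_k$, so it contains $q'$. By induction, $q'$ is a combination of the polynomials $q'_A$ formed from $B'$. Each $\xi_kq'_A$ is a multiple of $q_{A\cup\{k\}}$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-main}]
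Let $T$ be a tight cover, and let $p\in E\cap N[-\beta]^*$. By Lemma \ref{lem-poles} there is a polynomial $D$ with $D(\lambda_0)\ne0$ such that the matrix
\[
Q(\lambda)=D(\lambda)\prod_{\gamma\in P}\xi_\gamma\cdot(\Sh_\lambda^\beta)^{-1}
\]
is polynomial. The product $Q(\lambda)\Sh_\lambda^\beta$ vanishes on each hyperplane $\xi_\gamma=0$, $\gamma\in P$.

For $\gamma\in P$ put $A_\gamma=\supp\gamma\setminus T$, and let $L_\gamma$ be the affine subspace given by $\xi_\gamma=0$ and $\xi_k=0$, $k\in A_\gamma$. When all $\xi_k$ with $k\notin T$ are set to zero, $\xi_{\iota\alpha}$ becomes a non-zero multiple of $\xi_\alpha$, by Lemma \ref{lem-cover}(c). So the forms $\ell_\gamma=\xi_\gamma$, $\gamma\in P$, satisfy the hypothesis of Lemma \ref{lem-ideal}. For the same reason $L_\gamma$, which contains $\lambda_0$, lies in no hyperplane $H_{\gamma',n}$ with $\gamma'\ne\gamma$. Hence the weights $\lambda\in L_\gamma$ with $P(\lambda)=\{\gamma\}$ are dense in $L_\gamma$.

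At such a weight, Lemma \ref{lem-poles} and Proposition \ref{prop-vanish} give $K_\lambda\subset K_{\lambda_0}$. So $p\in K_\lambda^\perp=\Image\Sh_\lambda$, and $Q(\lambda)p=0$. Thus $Q(\lambda)p$ vanishes on every $L_\gamma$. By Lemma \ref{lem-ideal},
\begin{equation}\label{eq-expansion}
\Sh_\lambda^{-1}p=\sum_{A\subset I\setminus T}u_A(\lambda)\,
\frac{\prod_{k\in A}\xi_k}{\prod_{\gamma\in P,\ A\cap\supp\gamma\ne\varnothing}\xi_\gamma},
\end{equation}
where the $u_A$ are regular at $\lambda_0$. Along a curve satisfying \eqref{eq-crit}, the order of each numerator is at least that of the corresponding denominator. It remains to apply Lemma \ref{lem-reduction}.
\end{proof}

\subsection{Application to lines and to the good regularity property}

\begin{theorem}\label{thm-lines}
Let $\Gamma$ be the union of the supports of the roots of $P$. The following are equivalent:
\begin{enumerate}
\item[(i)] $J$ is regular along some line $\lambda_0+t\nu$ with $\langle\nu,\alpha^\vee\rangle\ne0$ for all $\alpha\in\R_+$;
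\item[(ii)] $J$ is regular along every admissible line $\lambda_0+t\nu$;
\item[(iii)] for every connected component $C$ of $\Gamma$, either $P^C=\R_+^C$ or $|P^C|=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). All $o_\alpha$ equal $1$, so there is a tight cover $T$ such that each $k\notin T$ lies in the support of at most one root of $P$. Suppose that $\beta_j$ is not simple. By Lemma \ref{lem-cover}, a root of $P$ with $j$ in its support has all of $\Sigma_j$ in its support. Hence $\beta_j$ is the only root of $P$ whose support meets $\Sigma_j$. The support of another $\gamma\in P$ cannot be adjacent to $\Sigma_j$ either, since $\beta_j^\vee+\gamma^\vee$ would give a second such root. So $\Sigma_j$ is a component of $\Gamma$ and $P^{\Sigma_j}=\{\beta_j\}$. Every other component $C$ consists of vertices $j$ with $\alpha_j\in P$, and then $P^C=\R_+^C$. This proves (iii).

Assume (iii). Let $T$ consist of all vertices of the components with $P^C=\R_+^C$, and of one vertex from each other component. This cover is tight. On an admissible line the right side of \eqref{eq-crit} is at most $1$, so (ii) holds. Clearly (ii) implies (i).
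\end{proof}

\begin{theorem}\label{thm-good}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda_0$ has the good regularity property;
\item[(ii)] $J$ is regular along every admissible curve through $\lambda_0$;
\item[(iii)] $P=\R_+^\Delta$ for some $\Delta\subset I$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (iii) holds, then $T=\Delta$ is a tight cover and \eqref{eq-expansion} has no denominators. This gives (i), and (i) implies (ii).

Assume (ii). If (iii) fails, then Theorem \ref{thm-lines} provides a non-simple root $\gamma$ with support $C$ such that $P^C=\{\gamma\}$. Choose $\nu$ orthogonal to $\gamma$ and to no other positive root. The curve $\lambda_0+t\nu+t^2\rho$ is admissible and has $o_\gamma=2$, while $o_k=1$ for $k\in C$. Since $\{k\}$ covers $P^C$, this contradicts Proposition \ref{prop-ineq}.
\end{proof}

\begin{corollary}\label{cor-some}
There is an admissible curve through $\lambda_0$ along which $J$ is regular if and only if $P$ has a tight cover. In that case the curve can be taken to be a line. For integral $\lambda_0$ this condition is equivalent to the good regularity property.
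\end{corollary}

\begin{proof}
If $T$ is tight, take $\lambda_0+t\nu$, where $\nu$ is the sum of the fundamental weights indexed by $T$. This line is admissible, and $o_k=\infty$ for $k\notin T$. The converse is part of Theorem \ref{thm-main}. If $\lambda_0$ is integral, the support of every root of $P$ meets $\Delta=\{i\mid\alpha_i\in P\}$. So $\Delta$ is the only minimal cover, and it is tight exactly when $P=\R_+^\Delta$.
\end{proof}

\begin{example}\label{ex-sl3}
Let $\g=\mathfrak{sl}(3)$, $a=\langle\lambda,\alpha_1^\vee\rangle$ and $b=\langle\lambda,\alpha_2^\vee\rangle$. In the basis $Y_2Y_1$, $Y_1Y_2$,
\[
\Sh_\lambda^{\alpha_1+\alpha_2}=\begin{pmatrix}a(b+1)&ab\\ab&(a+1)b\end{pmatrix}.
\]
Let $\lambda_0$ have coordinates $a_0$ and $b_0=-1-a_0$, and put $p=\Sh_{\lambda_0}(Y_2Y_1-Y_1Y_2)$. The first coordinate of $\Sh_\lambda^{-1}p$ is
\[
\frac{a_0-a}{a(a+b+1)}=-\frac{\xi_1}{a(\xi_1+\xi_2)}.
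\]
If $a_0\notin\mathbb Z$, then $P=\{\alpha_1+\alpha_2\}$. The function has a limit along every admissible line, but it is unbounded near $\lambda_0$. If $a_0=0$, then $P=\{\alpha_1,\alpha_1+\alpha_2\}$ has no tight cover. The function equals $-1/(\xi_1+\xi_2)$ and has a pole along every admissible curve.
\end{example}

\begin{example}
Let $\g=\mathfrak{sl}(4)$, and let $\lambda_0+\rho$ take the values $z$, $1-z$, $z$ on the simple coroots, with $z\notin\mathbb Z$. Then $P=\{\alpha_1+\alpha_2,\alpha_2+\alpha_3\}$. The minimal covers are $\{2\}$ and $\{1,3\}$, and only the second is tight. So $J$ is regular along an admissible curve if and only if $o_2\ge o_{\alpha_1+\alpha_2}+o_{\alpha_2+\alpha_3}$. For a line $\lambda_0+t\nu$ this means $\langle\nu,\alpha_2^\vee\rangle=0$.
\end{example}

\section{Limiting properties of the star-products}\label{sec-limit}

By a \emph{family} we mean either a germ at $\lambda_0$ of a holomorphic function $f(\lambda)$ with values in a finite-dimensional subspace of $F[0]$ or, when an admissible curve is fixed, an element $f(t)\in F[0]\otimes\OO$. We write $Z_f$ for $Z_{f(\lambda)}(\lambda)$, respectively $Z_{f(t)}(\lambda(t))$, and $f^0$ for the value of $f$ at the base point. Limits and boundedness near $\lambda_0$ refer to generic $\lambda$.

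Part (a) of the next proposition follows the arguments of \cite[Subsection 4.2]{KST}. Parts (b) and (c) are the converses that we need.

\begin{proposition}\label{prop-families}
\textup{(a)} Let $f_1,\dots,f_r$ be families of the same kind such that all $Z_{f_i}$ are regular. Then $f_i^0\in\sigma_{\lambda_0}(U\g)$, and $f_1\star_\lambda\dots\star_\lambda f_r$ is regular, with value $f_1^0\star_{\lambda_0}\dots\star_{\lambda_0}f_r^0$ at the base point.

\textup{(b)} If $f$ is a holomorphic family and $f\star_\lambda f$ is bounded near $\lambda_0$, then $Z_f$ is regular at $\lambda_0$.

\textup{(c)} If $f$ is a family on an admissible curve and its $(o(P)+1)$-st power under $\star_{\lambda(t)}$ has no pole at $t=0$, then $Z_f$ has no pole at $t=0$.
\end{proposition}

\begin{proof}
(a) The value of $Z_{f_i}$ at the base point is a vector of weight $\lambda_0$ in $M(\lambda_0)\otimes F$ killed by $\n_+$. So it equals $\varphi_{u_i}(\one_{\lambda_0})$ for some $u_i\in U\g$, and $f_i^0=\sigma_{\lambda_0}(u_i)$. By \eqref{eq-mult} the product is $(\varepsilon\otimes\id)(Z_{f_1}*\dots*Z_{f_r})$. It is regular, and its value is $\sigma_{\lambda_0}(u_1\cdots u_r)$.

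(b) The meromorphic function $g=f\star_\lambda f$ is bounded on a dense set, hence holomorphic at $\lambda_0$. By Lemma \ref{lem-poles}, the only possible singularities of $Z_f$ and $Z_g$ near $\lambda_0$ are simple poles on the hyperplanes $\xi_\gamma=0$, $\gamma\in P$. Suppose that $Z_f$ has a pole on one of them. At a general point of this hyperplane near $\lambda_0$, the function $\xi_\gamma Z_f$ has a non-zero value $W$, whereas $\xi_\gamma^2Z_g$ vanishes. Then $W*W=0$ by \eqref{eq-mult}, contrary to Lemma \ref{lem-domain}.

(c) Let $d=o(P)$, and let $g$ be the $(d+1)$-st power of $f$. If $Z_f$ has a pole of order $e\ge1$, then $Z_g$ has a pole of order $(d+1)e$, by \eqref{eq-mult} and Lemma \ref{lem-domain}. But $g$ has no pole, so by Lemma \ref{lem-poles} this order is at most $d$.
\end{proof}

\subsection{Constant arguments}

\begin{theorem}\label{thm-limit}
For $\lambda_0\in\h^*$ the following are equivalent:
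\begin{enumerate}
\item[(i)] $f\star_\lambda g\to f\star_{\lambda_0}g$ as $\lambda\to\lambda_0$, for all $f,g\in F_{\lambda_0}$;
\item[(ii)] $f\star_\lambda f$ is bounded near $\lambda_0$ for every $f\in F_{\lambda_0}$;
\item[(iii)] $\lambda_0$ has the good regularity property;
\item[(iv)] $P(\lambda_0)=\R_+^\Delta$ for some $\Delta\subset I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Proposition \ref{prop-families}(b) and Lemma \ref{lem-reduction} show that (ii) implies (iii), and Proposition \ref{prop-families}(a) shows that (iii) implies (i). Conditions (iii) and (iv) are equivalent by Theorem \ref{thm-good}.
\end{proof}

\begin{theorem}\label{thm-limit-curve}
For an admissible curve through $\lambda_0$ the following are equivalent:
\begin{enumerate}
\item[(i)] for all $r$ and all $f_1,\dots,f_r\in F_{\lambda_0}$,
\[
f_1\star_{\lambda(t)}\dots\star_{\lambda(t)}f_r=f_1\star_{\lambda_0}\dots\star_{\lambda_0}f_r+O(t);
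\]
\item[(ii)] for every $f\in F_{\lambda_0}$, the $(o(P)+1)$-st power of $f$ under $\star_{\lambda(t)}$ has no pole at $t=0$;
\item[(iii)] $P$ has a tight cover satisfying \eqref{eq-crit}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-main} and Lemma \ref{lem-reduction}, condition (iii) means that $Z_f(\lambda(t))$ has no pole for any $f\in F_{\lambda_0}$. So (iii) implies (i) by Proposition \ref{prop-families}(a), (i) implies (ii) trivially, and (ii) implies (iii) by Proposition \ref{prop-families}(c).
\end{proof}

\subsection{Moving arguments and Kostant's problem}

By Proposition \ref{prop-families}(a), regularity along a single curve already implies that $\sigma_{\lambda_0}$ is onto. The consequence for Kostant's problem drawn in \cite{KST} for $|P|=1$ is therefore unaffected by Example \ref{ex-sl3}. The converse implication fails. For the weight with $a_0=0$ in that example, $\lambda_0+\rho$ is dominant, so $M(\lambda_0)$ is projective and $\sigma_{\lambda_0}$ is onto (the argument is recalled in \cite[Subsection 3.2]{KST}). Yet $J$ is regular along no curve. An equivalence is obtained once the arguments may move.

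\begin{theorem}\label{thm-Kostant}
Let $\lambda_0\in\h^*$ be arbitrary. An element $f\in F_{\lambda_0}$ lies in $\sigma_{\lambda_0}(U\g)$ if and only if it extends to a holomorphic family $f(\lambda)$ for which $f(\lambda)\star_\lambda f(\lambda)$ is bounded near $\lambda_0$. The action map $U\g\to(\End V(\lambda_0))_{\fin}$ is onto if and only if the elements of $F_{\lambda_0}$ can be extended to holomorphic families in such a way that
\[
\lim_{\lambda\to\lambda_0}f(\lambda)\star_\lambda g(\lambda)=f\star_{\lambda_0}g
\qquad\text{for all }f,g\in F_{\lambda_0}.
\]
In that case the extensions can be chosen linear in $f$ and polynomial in $\lambda$.
\end{theorem}

\begin{proof}
If $f$ has an extension with bounded square, then $f\in\sigma_{\lambda_0}(U\g)$ by parts (b) and (a) of Proposition \ref{prop-families}. Conversely, $\sigma_{\lambda_0}(u)$ extends to the polynomial family $\sigma_\lambda(u)$, and $\sigma_\lambda(u)\star_\lambda\sigma_\lambda(u')=\sigma_\lambda(uu')$ tends to $\sigma_{\lambda_0}(u)\star_{\lambda_0}\sigma_{\lambda_0}(u')$. If $\sigma_{\lambda_0}$ is onto, choose a linear right inverse $f\mapsto u_f$ and put $f(\lambda)=\sigma_\lambda(u_f)$.
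\end{proof}

\subsection{Concluding remarks}

Theorem \ref{thm-Kostant} reformulates Kostant's problem and does not solve it. Corollary \ref{cor-some} shows exactly which weights can be reached by regularity with constant arguments.

For the unrestricted limit, products of two factors detect regularity. Along a fixed curve our argument uses $o(P)+1$ factors, and we have not determined when products of just two factors converge there. We have also left aside the quantum setting of \cite{KST2}, where the character $\chi$ would need a substitute.

\end{sloppy}

\begin{thebibliography}{99}

\bibitem{AL} A.~Alekseev and A.~Lachowska, Invariant $*$-products on coadjoint orbits and the Shapovalov pairing, \emph{Comment. Math. Helv.} \textbf{80} (2005), 795--810.

\bibitem{ES} P.~Etingof and K.~Styrkas, Algebraic integrability of Macdonald operators and representations of quantum groups, \emph{Compositio Math.} \textbf{114} (1998), 125--152.

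\bibitem{Hu} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Graduate Studies in Mathematics 94, Amer. Math. Soc., 2008.

\bibitem{Ja} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Mathematics 750, Springer, 1979.

\bibitem{Jo} A.~Joseph, Kostant's problem, Goldie rank and the Gelfand--Kirillov conjecture, \emph{Invent. Math.} \textbf{56} (1980), 191--213.

\bibitem{KMST} E.~Karolinsky, K.~Muzykin, A.~Stolin and V.~Tarasov, Dynamical Yang--Baxter equations, quasi-Poisson homogeneous spaces, and quantization, \emph{Lett. Math. Phys.} \textbf{71} (2005), 179--197; arXiv:math/0309203.

\bibitem{KST} E.~Karolinsky, A.~Stolin and V.~Tarasov, Irreducible highest-weight modules and equivariant quantization, \emph{Adv. Math.} \textbf{211} (2007), 266--283. Our references are to the version arXiv:math/0507348.

\bibitem{KST2} E.~Karolinsky, A.~Stolin and V.~Tarasov, Equivariant quantization of Poisson homogeneous spaces and Kostant's problem, \emph{J. Algebra} \textbf{409} (2014), 362--381; arXiv:0908.0349.

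\bibitem{MFF} F.~G.~Malikov, B.~L.~Feigin and D.~B.~Fuchs, Singular vectors in Verma modules over Kac--Moody algebras, \emph{Funct. Anal. Appl.} \textbf{20} (1986), 103--113.

\bibitem{Ma} O.~Mathieu, Classification of irreducible weight modules, \emph{Ann. Inst. Fourier} \textbf{50} (2000), 537--592.

\bibitem{Sh} N.~N.~Shapovalov, On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra, \emph{Funct. Anal. Appl.} \textbf{6} (1972), 307--312.

\bibitem{STV} K.~Styrkas, V.~Tarasov and A.~Varchenko, How to regularize singular vectors and kill the dynamical Weyl group, \emph{Adv. Math.} \textbf{185} (2004), 91--135; arXiv:math/0206294.

\end{thebibliography}

\end{document}
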